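# Optimal Confidence Intervals for Eigenvalues in High-Dimensional PCA, without Eigengaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for bootstrap inference on the leading eigenvalues of a covariance matrix $\Sigma$ typically require large eigengaps and a small effective rank. We determine what is achievable when both requirements are dropped. Assuming only that one-dimensional marginals have kurtosis at most $K$, we construct confidence intervals for the eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ that have finite-sample coverage for every $\Sigma$ and every $p$. For a leading eigenvalue $\lambda_j$, the interval has length at most $w$ once the sample size is of order
$$K\sum_{i=1}^p\frac{\lambda_i^2}{(\lambda_i-\lambda_j)^2+w^2}.$$
We also show that, at each individual $\Sigma$, no valid interval can improve on this sample size by more than a constant factor. There are no logarithmic losses in $n$ or $p$. The main tool is a dimension-free moment inequality for products of a complex Gaussian matrix, which controls the variance of unbiased spectral estimators of unbounded degree.

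## 1. Introduction

Interval estimation for the eigenvalues of a covariance matrix $\Sigma\in\mathbb R^{p\times p}$ is a classical use of the bootstrap in principal components analysis (PCA) (Beran and Srivastava, 1985). Yao and Lopes (2021) justified it in high dimensions. They showed that the bootstrap approximates the joint law of the leading sample eigenvalues with error $\mathtt r(\Sigma)/\sqrt n$, up to logarithmic and moment factors, where $\mathtt r(\Sigma)=\operatorname{tr}(\Sigma)/\lambda_1$ is the effective rank. Their result requires gaps of order $\lambda_1$ between the leading eigenvalues. The bootstrap does need restrictions of both kinds. It fails at tied eigenvalues (Dümbgen, 1993; Hall et al., 2009), and it can fail when $\mathtt r(\Sigma)$ is comparable to $n$ (El Karoui and Purdom, 2016).

These restrictions concern the very quantities being estimated, and they are doubtful in the main applications.

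- *Selecting principal components.* The cutoff is usually placed where the scree plot flattens, which is where the gaps are small.
- *Quantifying uncertainty.* In the stock-return example of Yao and Lopes, the intervals for $\lambda_2,\dots,\lambda_{10}$ overlap substantially. The data therefore give no assurance that the gap condition holds.

Behind the bootstrap theory lies a more basic question. How short can a confidence interval for $\lambda_j$ be, if it has to be valid whatever the spectrum is? A worst-case answer says little, because it is dictated by matrices with many tied eigenvalues. We ask for the answer at each $\Sigma$ separately, and for one procedure that attains all of these answers.

### 1.1 Contributions

For a target length $w>0$, define
$$\mathtt s_j(w)=\sum_{i=1}^p\frac{\lambda_i^2}{(\lambda_i-\lambda_j)^2+w^2}.\tag{1}$$
Consider the setting of Yao and Lopes, in which $j$ is fixed and $\lambda_j\asymp\lambda_1$, but impose no condition on gaps, effective rank or dimension. Theorems 1 and 2 show that for $w\le\lambda_j$, the number of observations needed for a valid interval to have length $w$ at $\Sigma$ is
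$$n\ \asymp\ K\,\mathtt s_j(w).\tag{2}$$
Here $K$ is a bound on the kurtosis, and it is the only distributional information that the procedure uses. The upper bound also holds with constants that do not depend on $j$. For growing $j$, it is optimal in a local minimax sense.

Formula (2) covers separated eigenvalues, exact ties, near ties and weak spikes at once, and it has several consequences.

- When $\lambda_j$ is separated from the rest of the spectrum, intervals of length $\lambda_1/\sqrt n$ exist as long as $\|\Sigma\|_F^2/\lambda_1^2$ is below a constant multiple of $n$. Beyond a larger multiple of $n$, no valid interval is informative. The effective rank plays no role, and it may be arbitrarily large relative to $n$.
- Root-$n$ intervals can exist when every gap tends to zero.
- Up to constants, nothing is gained by knowing that the data are Gaussian.

The intervals are not based on sample eigenvalues. They use unbiased estimates of smoothed eigenvalue counts, with a bandwidth chosen from the data. The variance of these estimates is governed by a complex Gaussian perturbation of $\Sigma$. Lemma S6.1 bounds every order of that perturbation under a fourth-moment condition alone.

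### 1.2 Related work

Gap-free intervals can be obtained from Weyl's inequality and a bound on the operator norm error. Such a bound may come from the bootstrap (Han et al., 2018; Lopes et al., 2023) or from robust covariance estimation under our moment condition (Abdalla and Zhivotovskiy, 2022; Oliveira and Rico, 2024). The resulting lengths are of order $\lambda_1\sqrt{\mathtt r(\Sigma)/n}$ at best. Since $\mathtt s_j(w)\le\lambda_1^2\mathtt r(\Sigma)/w^2$, the intervals given here for leading eigenvalues are never longer in order, and they are often much shorter.

Random matrix theory gives sharper results in specific models. Mestre (2008) and Bai and Ding (2012) estimate separated eigenvalues when the data have independent components. In the same type of model, Dörnemann and Lopes (2025) give a bootstrap for the subcritical regime, while Ding et al. (2026) and Xie (2026) study multiplier bootstraps at the spectral edge. The closest work in aim is Bykhovskaya et al. (2025). They obtain asymptotic intervals that remain valid across the phase transition of Baik et al. (2005), in Gaussian models with a fixed number of distinct spikes. Those intervals are more precise than ours within that model. We are not aware of an earlier characterization of the optimal length for a general spectrum, even for Gaussian data.

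Several of our ingredients come from earlier work.

- Estimating $\operatorname{tr}(\Sigma^k)$ by cycles of inner products is due to Kong and Valiant (2017). Related bias reduction methods appear in Koltchinskii (2024) and Chang and Kuchibhotla (2026).
- Lemma S2.1 combines the Poisson Fock space isometry (Last and Penrose, 2011) with the Segal–Bargmann isometry.
- Regions defined by sums like (1) are familiar from Biane (1997) and El Karoui (2007).
- Random rank-one alternatives are standard in spike detection (Berthet and Rigollet, 2013; Onatski et al., 2013; Cai et al., 2015).
- Benchmarking valid intervals at each parameter value follows Cai et al. (2013).

**Notation.** We write $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Frobenius and operator norms, $\|\cdot\|$ for the Euclidean norm, and $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$ for a random variable $\xi$. The length of an interval $I$ is $|I|$. The letters $c$ and $C$ denote positive absolute constants that may change between appearances.

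## 2. Main results

**Assumption 1 (Data-generating model).** *The observations $X_1,\dots,X_n\in\mathbb R^p$ are i.i.d. and centered, with covariance matrix $\Sigma$. For a known constant $K\ge3$,*
$$\mathbb E\langle X_1,u\rangle^4\le K(u^\top\Sigma u)^2\qquad\text{for all }u\in\mathbb R^p.$$

**Remarks.** Both of the model classes discussed by Yao and Lopes are covered. If $X_1=\Sigma^{1/2}Z$ and $Z$ has independent standardized entries, one may take $K=3\vee\max_i\mathbb EZ_i^4$. If $Z=\xi V$ is elliptical with $V$ uniform on the sphere and $\mathbb E\xi^2=p$, one may take $K=3\mathbb E\xi^4/p^2$. An unknown mean can be removed by passing to the differences $(X_{2i}-X_{2i-1})/\sqrt2$.

An interval $I$ may depend on the data and on independent auxiliary randomness. We call it *honest* for $\lambda_j$ at level $1-\alpha$ if $\mathbb P(\lambda_j\in I)\ge1-\alpha$ under every distribution satisfying Assumption 1. The following proposition evaluates (1) in some reference cases.

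**Proposition 1.** *Let $0<w\le\lambda_j$.*

*(i) (Isolated cluster.) Suppose that $\lambda_j$ has multiplicity $\nu$, and that all other eigenvalues are at distance at least $a\lambda_1$ from it. Then $\mathtt s_j(w)\asymp\nu\lambda_j^2/w^2+\|\Sigma\|_F^2/\lambda_1^2$, with constants depending only on $a>0$.*

*(ii) (Spiked model.) If $\Sigma=\operatorname{diag}(1+\theta,1,\dots,1)$ with $\theta\in[0,1]$, then $\mathtt s_1(w)\asymp w^{-2}+p/(\theta^2+w^2)$.*

*(iii) (Evenly spaced spectrum.) If $\lambda_i=1-(i-1)/p$ and $j\le p/2$, then $\mathtt s_j(w)\asymp w^{-2}+p/w$.*

**Upper bound.** The interval $\widehat I_j$ is defined in Section 3. It depends only on the data, $j$, $K$, $\alpha$ and auxiliary randomness. In particular, it does not depend on $w$.

**Theorem 1.** *Let $\alpha\in(0,1/2]$. For all $n$, $p$ and $j\le p$, the interval $\widehat I_j$ is honest for $\lambda_j$ at level $1-\alpha$. Furthermore, there is an absolute constant $C$ with the following property. If Assumption 1 holds, $\lambda_j>0$, and $w>0$ satisfies*
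$$n\ \ge\ CK\log(1/\alpha)\Big\{1+\mathtt s_j(w)+\frac{\lambda_1^2}{w^2}\log^4\Big(\frac{e\lambda_1}{\lambda_j}\Big)\Big\},\tag{3}$$
*then*
$$\mathbb P\big(\lambda_j\in\widehat I_j\ \text{ and }\ |\widehat I_j|\le w\big)\ge1-\alpha.$$

**Remarks.** Suppose that $\lambda_1\le\kappa\lambda_j$ and $w\le\lambda_j$. Since $\mathtt s_j(w)\ge\lambda_j^2/w^2\ge1$, condition (3) then follows from
$$n\ge C_\kappa K\log(1/\alpha)\,\mathtt s_j(w),$$
where $C_\kappa$ depends only on $\kappa$. Using $\alpha/(2j^2)$ in place of $\alpha$ for the $j$th interval gives simultaneous coverage of the entire spectrum, and hence of all eigengaps.

**Lower bound.** Let $P_\Sigma$ be the law of $\sqrt{K/3}\,bY$, where $Y\sim N(0,\Sigma)$ and $b\sim\text{Bernoulli}(3/K)$ are independent. This law has covariance $\Sigma$ and satisfies Assumption 1. It is Gaussian when $K=3$.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $\Sigma$ be any covariance matrix, let $0<w\le\lambda_j$, and let $I$ be any interval that is honest for $\lambda_j$ at level $1-\alpha$.*

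*(i) If $n\le cK\mathtt s_j(w)/j^2$, then under $P_\Sigma$,*
$$\mathbb P(|I|\ge w)\ge\tfrac34-2\alpha.\tag{4}$$

*(ii) There is a covariance matrix $\Sigma'$, determined by $(\Sigma,j,w)$, such that $\|\Sigma'-\Sigma\|_{\rm op}\le2w$, the values of $\mathtt s_j(w)$ at $\Sigma$ and $\Sigma'$ agree within a factor of 9, and (4) holds under $P_{\Sigma'}$ whenever $n\le cK(\lambda_j/\lambda_1)\mathtt s_j(w)$.*

**Remarks.** Part (i) and Theorem 1 establish (2) for fixed $j$, $\kappa$ and $\alpha\le1/8$. The lower bound holds even for intervals designed with the particular matrix $\Sigma$ in mind. Part (ii) removes the dependence on $j$ by allowing a perturbation of the same size as the target length. The proof uses honesty only over laws of the form $P_\Sigma$, so for $K=3$ it applies to intervals that are valid only for Gaussian data.

With $K,j,\kappa$ and $\alpha$ fixed, Proposition 1 gives the following optimal lengths.

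- An isolated eigenvalue of multiplicity $\nu$ has optimal length $\lambda_j\sqrt{\nu/n}$, provided that $\|\Sigma\|_F^2/\lambda_1^2$ is below a small multiple of $n$. If this ratio exceeds a large multiple of $n$, then (4) holds with $w=\lambda_j$.
- If $\lambda_i=i^{-\gamma}$, the length is $n^{-1/2}$ for every $p$ when $\gamma>1/2$. When $\gamma<1/2$, this length is attained up to $p\asymp n^{1/(1-2\gamma)}$ and no further. By comparison, the bootstrap bound of Yao and Lopes requires $p^{1-\gamma}\ll\sqrt n$ when $\gamma<1$.
- In the spiked model with $p\lesssim n$, the length drops from $\sqrt{p/n}$ to $n^{-1/2}$ as $\theta$ passes the order $\sqrt{p/n}$.
- For the evenly spaced spectrum with $p\lesssim n$, the length is $n^{-1/2}+p/n$. Root-$n$ inference is thus possible up to $p\asymp\sqrt n$, although all gaps equal $1/p$.

The results have limitations. Coverage is conservative rather than asymptotically exact, and neither the absolute constants nor the dependence on $\alpha$ are optimized. When $\lambda_j\ll\lambda_1$, the last term of (3) is not matched by Theorem 2. Finally, we do not know how to compute the intervals in polynomial time. The theorems identify the statistical limit, and attaining it with a practical algorithm remains open.

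## 3. Construction of the intervals

The construction involves absolute constants $c_0,c_1,c_2,C_0,C_1$, which are fixed in Sections S3 and S4.

### 3.1 Unbiased estimates of trace functionals

A *Poisson sample* consists of $N\sim\text{Poisson}(m)$ observations, with $N$ drawn independently of the data. Put $\varepsilon=K/m$. For an entire function $\phi(x)=\sum_{k\ge1}a_kx^k$ with real coefficients, we estimate $\operatorname{tr}\phi(\Sigma)$ by
$$\widehat T(\phi)=\sum_{k=1}^N\frac{a_k}{m^k}\sum_{i_1,\dots,i_k\text{ distinct}}\langle X_{i_1},X_{i_2}\rangle\langle X_{i_2},X_{i_3}\rangle\cdots\langle X_{i_k},X_{i_1}\rangle.$$
For a location $t$ and a bandwidth $0<\sigma\le t$, we use the two functions
$$f_{t,\sigma}(x)=\frac1\omega\int_0^xy\,e^{-(y-t)^2/\sigma^2}dy,\qquad g_{t,\sigma}(x)=\varepsilon x^2\,\frac{1-e^{-(x-t)^2/\sigma^2}}{(x-t)^2}.$$
The constant $\omega\asymp t\sigma$ is chosen so that $f_{t,\sigma}(\infty)=1$. Thus $\operatorname{tr}f_{t,\sigma}(\Sigma)$ is a smoothed count of the eigenvalues above $t$. The second function satisfies
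$$\Theta(t,\sigma)\le\operatorname{tr}g_{t,\sigma}(\Sigma)\le2\Theta(t,\sigma),\qquad\text{where}\quad\Theta(t,\sigma)=\varepsilon\sum_{i=1}^p\frac{\lambda_i^2}{(\lambda_i-t)^2+\sigma^2}.\tag{5}$$
The smoothed count can be estimated accurately as long as $\Theta(t,\sigma)$ is small.

### 3.2 Bisection

The inputs are an index $j$, a number $L$ intended as an upper bound on $\lambda_1$, and two independent Poisson samples with estimators $\widehat T$ and $\widehat T'$. A *query* $(t,\Delta)$ asks on which side of $t$ the eigenvalue $\lambda_j$ lies. Writing $R=\Delta/(\sqrt\varepsilon L)$, it is handled as follows.

1. Abstain if $R<C_0\log^2(eL/t)$ or $\widehat T(g_{t,\Delta})>c_1$.
2. Otherwise, let $\hat\sigma$ be the first $\sigma$ in the sequence $\Delta,\Delta/2,\Delta/4,\dots$ for which $\widehat T(g_{t,\sigma})>c_0$ or $\sigma\le\Delta R^{-1/4}$.
3. Answer "above" if $\widehat T'(f_{t,\hat\sigma})\ge j-\frac12$, and "below" otherwise.

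The bisection starts from $x=L/2$ and $\Delta=L/16$. In each round, the current interval is $[x-8\Delta,x+8\Delta]$, and the two queries $(x\pm2\Delta,\Delta)$ are made. If either query abstains, the current interval is returned. Otherwise:

- if the query at $x+2\Delta$ answers "above", replace $x$ by $x+4\Delta$;
- if not, and the query at $x-2\Delta$ answers "below", replace $x$ by $x-4\Delta$;
- in the remaining case, keep $x$.

Then halve $\Delta$ and repeat. The procedure terminates because $R$ eventually falls below $C_0$. If $L=0$, it returns $\{0\}$.

### 3.3 The final interval

Let $J$ be the smallest odd integer that is at least $4\log(1/\alpha)$. Split the data into $J$ groups of size $n'=\lfloor n/J\rfloor$, and set $m=n'/14$. If $\varepsilon>c_2$, put $\widehat I_j=[0,\infty)$.

Otherwise, form seven disjoint Poisson samples within each group. The group returns $[0,\infty)$ if their sizes sum to more than $n'$. If not, it proceeds as follows, using fresh samples at each step.

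1. Put $L_0=2|\widehat T(x^2)|^{1/2}$.
2. For $s=0,1$, run the bisection with index 1 and $L=L_s$. Let $L_{s+1}$ be the right endpoint of the result plus $C_1\sqrt\varepsilon L_0$.
3. Run the bisection with index $j$ and $L=L_2$, and return the result.

The endpoints of $\widehat I_j$ are the median of the $J$ left endpoints and the median of the $J$ right endpoints.

# Supplementary Material

**Organization.** Section S1 proves Proposition 1. Theorem 1 is proved in Section S4, using the variance bounds of Section S2 and the analysis of the bisection in Section S3. Theorem 2 is proved in Section S5. Section S6 contains the inequality for Gaussian products, and Section S7 states the background results.

**Conventions.** We work in an eigenbasis of $\Sigma$. A generic observation is written $X=\Sigma^{1/2}Z$, with $Z_i=0$ when $\lambda_i=0$. Assumption 1 gives $\mathbb E|u^\top Z|^4\le K\|u\|^4$ for real $u$. The same holds for complex $u$, by applying Minkowski's inequality to $(\operatorname{Re}u^\top Z)^2+(\operatorname{Im}u^\top Z)^2$. We will often use the elementary bounds
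$$\Theta(t,\sigma/2)\le4\Theta(t,\sigma),\qquad\Theta(t',\sigma)\le(1+|t-t'|/\sigma)^2\,\Theta(t,\sigma).\tag{S1}$$

**Notation.** The quadratic form $B\mapsto\mathbb E(Z^\top BZ)^2$ on real symmetric matrices is positive semidefinite. Hence there are finitely many real symmetric matrices $H_\ell$ such that
$$\sum_\ell|\operatorname{tr}(BH_\ell)|^2=\mathbb E|Z^\top BZ|^2\qquad\text{for all }B\in\mathbb C^{p\times p}.\tag{S2}$$
Let the variables $\gamma_\ell$ be independent standard complex Gaussians, independent of $Z$, and define
$$G=\sum_\ell\gamma_\ell H_\ell,\qquad\tilde G=m^{-1/2}\Sigma^{1/2}G\Sigma^{1/2}.$$
The matrices $G$ and $e^{\mathrm i\theta}G$ have the same law. Also, (S2) and the Cauchy–Schwarz inequality give
$$\mathbb E|u^\top Gv|^2\le K\|u\|^2\|v\|^2\qquad\text{for all }u,v\in\mathbb C^p.\tag{S3}$$

## S1. Proof of Proposition 1

In part (i), the cluster contributes $\nu\lambda_j^2/w^2$, which is at least $\nu\lambda_j^2/\lambda_1^2$. Every other denominator in (1) lies in $[a^2\lambda_1^2,2\lambda_1^2]$. Part (ii) is immediate from (1).

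In part (iii), the sum is at most $2\sum_{l\ge0}(l^2/p^2+w^2)^{-1}\le2/w^2+\pi p/w$. Conversely, there are at least $1\vee(pw/4)$ indices with $j\le i\le j+pw/4$, and each contributes at least $1/(17w^2)$. ∎

## S2. Variance bounds

**Theorem 3.** *There is an absolute constant $c_*>0$ with the following property. Suppose that $\lambda_1\le L$, $0<\sigma\le t\le L$, $\Theta(t,\sigma)\le c_*$ and $\varepsilon L^2/\sigma^2\le c_*$. Write $f=f_{t,\sigma}$, $g=g_{t,\sigma}$, $\Theta=\Theta(t,\sigma)$ and $d=\min_i|\lambda_i-t|/\sigma$. Then*
$$\|\widehat T(f)-\operatorname{tr}f(\Sigma)\|_2\le\sqrt\varepsilon\sum_i\lambda_if'(\lambda_i)+C\Theta e^{-d^2/16},\tag{S4}$$
$$\|\widehat T(g)-\operatorname{tr}g(\Sigma)\|_2\le C\Theta\sqrt\varepsilon L/\sigma.\tag{S5}$$

**Proof.** Let $\phi\in\{f,g\}$, and let $F_k$ be the part of $\operatorname{tr}\phi(\Sigma+\tilde G)$ that is homogeneous of degree $k$ in $(\gamma_\ell)$. Lemma S2.1, together with Parseval's identity for the rotation $G\mapsto e^{\mathrm i\theta}G$, gives
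$$\|\widehat T(\phi)-\operatorname{tr}\phi(\Sigma)\|_2\le\Big(\sum_{k\ge1}\|F_k\|_2^2\Big)^{1/2}\le\sum_{k\ge1}\|F_k\|_2.$$
For the first term, (S2) yields
$$\|F_1\|_2=m^{-1/2}\|Z^\top\Sigma\phi'(\Sigma)Z\|_2\le\sqrt\varepsilon\sum_i\lambda_i|\phi'(\lambda_i)|.\tag{S6}$$

*Step 1: a contour bound for $k\ge2$.* Distinct monomials in $(\gamma_\ell)$ are orthogonal, and so $k\|F_k\|_2^2=\sum_\ell\|\partial F_k/\partial\gamma_\ell\|_2^2$. Next,
$$\frac{\partial}{\partial\gamma_\ell}\operatorname{tr}\phi(\Sigma+\tilde G)=m^{-1/2}\operatorname{tr}\big(\Sigma^{1/2}\phi'(\Sigma+\tilde G)\Sigma^{1/2}H_\ell\big).$$
Put $A=A(z)=\Sigma(z-\Sigma)^{-1}$. Expanding the resolvent in Cauchy's formula for $\phi'(\Sigma+\tilde G)$, and then applying (S2), we obtain
$$\sqrt k\,\|F_k\|_2=m^{-k/2}\Big\|\frac1{2\pi\mathrm i}\int_\Gamma\phi'(z)\,Z^\top A(GA)^{k-1}Z\,dz\Big\|_2$$
for any contour $\Gamma$ enclosing the eigenvalues.

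Condition on $Z$, and apply Lemma S6.1 with $q=2k$ and end factors $Z^\top A$ and $AZ$. Since $\big\|\,\|AZ\|^2\big\|_2\le\sqrt K\|A\|_F^2$, this gives
$$\|F_k\|_2\le C^k\int_\Gamma|\phi'(z)|\cdot\varepsilon\|A\|_F^2\cdot\big(\sqrt\varepsilon\|A\|_F+\sqrt{2k\varepsilon}\,\|A\|_{\rm op}\big)^{k-2}|dz|.\tag{S7}$$

*Step 2: the contours.* Write $z=t+\sigma\zeta$ with $\zeta=a+\mathrm ib$, and let $\Gamma_k$ be the boundary of the region $\{|b|\le|a|/2+\sqrt k\}$. In this region,
$$|e^{-\zeta^2}|\le e^{2k-a^2/2}.\tag{S8}$$
Thus $\phi'$ is bounded there. As $A(GA)^{k-1}=O(|z|^{-2})$ at infinity, we may take $\Gamma=\Gamma_k$. When $k\le d^2$, we may also take $\Gamma=\Gamma_k'$, the boundary of the part of this region where $|a|\ge d/2$.

On both contours, every eigenvalue satisfies
$$|z-\lambda_i|\ge\tfrac14(|\lambda_i-t|+\sigma)\qquad\text{and}\qquad|z-\lambda_i|\ge\tfrac12\sigma\sqrt k.$$
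On the slanted parts, this follows from $|z-\lambda_i|\ge\sigma|b|$ and $|a|+1\le2|b|$. On the vertical parts of $\Gamma_k'$, it follows from $|z-\lambda_i|\ge|\lambda_i-t|/2\ge\sigma d/2$.

Consequently $\varepsilon\|A\|_F^2\le16\Theta$ and $\sqrt{2k\varepsilon}\|A\|_{\rm op}\le3\sqrt\varepsilon L/\sigma$. Substituting into (S7),
$$\|F_k\|_2\le C^k\,\Theta\,(7\sqrt{c_*})^{k-2}\int_\Gamma|\phi'(z)||dz|.\tag{S9}$$

*Step 3: the function $f$.* We have $|f'(z)|\le C\sigma^{-1}(1+|\zeta|)|e^{-\zeta^2}|$. By (S8), the integral in (S9) is at most $C^k$ on $\Gamma_k$, and at most $C^ke^{-d^2/16}$ on $\Gamma_k'$. Use $\Gamma_k'$ when $k\le d^2$. When $k>d^2$, use $\Gamma_k$ and the bound $1\le e^ke^{-d^2}$. In either case the integral is at most $C^ke^{-d^2/16}$. If $c_*$ is small, summing (S9) over $k\ge2$ and adding (S6) proves (S4).

*Step 4: the function $g$.* Differentiation gives
$$g'(z)=-\frac{2\varepsilon zt}{(z-t)^3}(1-e^{-\zeta^2})+\frac{2\varepsilon z^2\zeta}{\sigma(z-t)^2}e^{-\zeta^2}.$$
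On $\Gamma_k$ we have $|\zeta|\ge1$ and $|z|\le2t|\zeta|$. Hence
$$|g'(z)|\le C\varepsilon t^2\sigma^{-3}\big(|\zeta|^{-2}+|\zeta||e^{-\zeta^2}|\big),$$
and the integral in (S9) is at most $C^k\varepsilon L^2/\sigma^2$. It follows that $\sum_{k\ge2}\|F_k\|_2\le C\Theta\varepsilon L^2/\sigma^2$.

For real $x$, write $g(x)=\varepsilon x^2\sigma^{-2}\chi((x-t)/\sigma)$, where $\chi(u)=(1-e^{-u^2})/u^2$. Since $|\chi(u)|+|\chi'(u)|\le C/(1+u^2)$, we have $\sum_i\lambda_i|g'(\lambda_i)|\le C\Theta L/\sigma$. Together with (S6), this proves (S5). ∎

### S2.1 Lemma for the variance bounds

**Lemma S2.1.** *If $\phi$ is a real polynomial with $\phi(0)=0$, then*
$$\mathbb E\big(\widehat T(\phi)-\operatorname{tr}\phi(\Sigma)\big)^2=\mathbb E\big|\operatorname{tr}\phi(\Sigma+\tilde G)-\operatorname{tr}\phi(\Sigma)\big|^2.$$
*Under the conditions of Theorem 3, the same relation holds with "$\le$" for $\phi\in\{f,g\}$.*

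**Proof.** For a real analytic function $F$ on symmetric matrices, define
$$U_F=\sum_{k\ge0}\frac1{k!\,m^k}\sum_{i_1,\dots,i_k\text{ distinct}}D^kF(0)\big[X_{i_1}X_{i_1}^\top,\dots,X_{i_k}X_{i_k}^\top\big].$$
If $F=\operatorname{tr}\phi$, then $U_F=\widehat T(\phi)$. If $F(B)=e^{\operatorname{tr}(\Xi B)}$ with $\Xi$ real and symmetric, then $U_F=\prod_{i\le N}(1+X_i^\top\Xi X_i/m)$.

Let $F$ and $F'$ be two such exponentials, with parameters $\Xi$ and $\Xi'$. The Poisson generating function and (S2) give
$$\mathbb E[U_FU_{F'}]=\exp\Big(\operatorname{tr}(\Xi\Sigma)+\operatorname{tr}(\Xi'\Sigma)+\frac{\mathbb E[X^\top\Xi X\cdot X^\top\Xi'X]}m\Big)=\mathbb E\big[F(\Sigma+\tilde G)\overline{F'(\Sigma+\tilde G)}\big].$$
Both sides can be expanded termwise in $(\Xi,\Xi')$, because $\mathbb E\prod_{i\le N}(1+s\|X_i\|^2)^2<\infty$ for every $s>0$. Comparing coefficients extends the identity between the outer terms to all real polynomials $F$ and $F'$. The first claim is the case $F=F'=\operatorname{tr}\phi-\operatorname{tr}\phi(\Sigma)$.

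Now let $\phi\in\{f,g\}$, and let $\phi_l$ be its Taylor polynomial of degree $l$ at zero. We have $|\phi(z)|\le C_\phi e^{2|z|^2/\sigma^2}$ for some finite $C_\phi$. Cauchy's estimates then give
$$|\operatorname{tr}\phi_l(\Sigma+\tilde G)|\le2pC_\phi\exp\big(8\|\Sigma+\tilde G\|_{\rm op}^2/\sigma^2\big).$$
By (S3), the weak variance of $\tilde G$ in operator norm is at most $\varepsilon\lambda_1^2\le c_*\sigma^2$. So Lemma S7.1 shows that this bound is square integrable when $c_*<1/64$. Also, $\widehat T(\phi_l)=\widehat T(\phi)$ once $l\ge N$. The second claim follows from Fatou's lemma on the left side and dominated convergence on the right. ∎

## S3. Analysis of the bisection

**Theorem 4.** *The constants $c_0,c_1,C_0,C_1$ can be chosen so that the following holds. Suppose that $\varepsilon\le1$, and that $L>0$ satisfies $L\ge\lambda_1\vee C_1\sqrt\varepsilon\|\Sigma\|_F$. Then, with probability at least 0.98, the bisection returns an interval $I\subset[0,L]$ that contains $\lambda_j$ and satisfies at least one of*
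$$\text{(a)}\quad\varepsilon\,\mathtt s_j(|I|)\ge c,\qquad\qquad\text{(b)}\quad|I|\le C\sqrt\varepsilon L\log^2\Big(\frac{eL}{\lambda_j\vee\sqrt\varepsilon L}\Big).$$

**Proof.** We choose $c_0\le c_*/8$ small, then $c_1$ small relative to $c_0$, and then $C_0\ge16$ large. We also set $C_1=16/\sqrt{c_*}$. The generic constants in Steps 1 and 2, and in Lemma S3.1, do not depend on these choices.

Let $\mathcal Q$ be the deterministic set of pairs $(t,\Delta)$ such that
$$\Delta\in\{L/16,L/32,\dots\},\quad t\in2\Delta\mathbb Z\cap[6\Delta,L],\quad|t-\lambda_j|\le10\Delta,\quad R\ge C_0\log^2(eL/t).$$
It contains at most 11 pairs for each $\Delta$, and therefore $\sum_{\mathcal Q}1/R\le22/C_0$.

*Step 1: the bandwidths.* Let $\mathcal E$ be the event that
$$\tfrac12\Theta(t,\sigma)\le\widehat T(g_{t,\sigma})\le3\Theta(t,\sigma)$$
for all $(t,\Delta)\in\mathcal Q$ and all $\sigma\in\{\Delta,\Delta/2,\dots\}$ with $\sigma\ge\Delta R^{-1/4}/2$ and $\Theta(t,\sigma)\le c_*$. These bandwidths satisfy $\varepsilon L^2/\sigma^2\le4R^{-3/2}\le c_*$, so Theorem 3 applies to them. By (5), (S5) and Chebyshev's inequality, each requirement fails with probability at most $C\varepsilon L^2/\sigma^2$. Summing gives
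$$\mathbb P(\mathcal E^c)\le C\sum_{\mathcal Q}R^{-3/2}\le0.01.$$

Call a query $(t,\Delta)\in\mathcal Q$ *active* if $\Theta(t,\Delta)\le c_*$ and it does not abstain. On $\mathcal E$, every active query satisfies
$$\Theta(t,\Delta)\le2c_1,\qquad\Theta(t,\hat\sigma)\le8c_0,\qquad\text{and either }\ \hat\sigma\le\Delta R^{-1/4}\ \text{ or }\ \Theta(t,\hat\sigma)\ge c_0/3.\tag{S10}$$
The middle bound follows by induction along the sequence of bandwidths. Indeed, whenever a bandwidth $\sigma$ is passed over, we have $\Theta(t,\sigma)\le2c_0$. Then (S1) gives $\Theta(t,\sigma/2)\le8c_0\le c_*$, so the bounds of $\mathcal E$ apply at the next bandwidth.

*Step 2: the answers.* Condition on the first Poisson sample, and assume that $\mathcal E$ holds. This fixes the active queries and their bandwidths. Call an answer *wrong* if it is "above" while $\lambda_j\le t-2\Delta$, or "below" while $\lambda_j\ge t+2\Delta$.

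Consider an active query with $\lambda_j\le t-2\Delta$, and put
$$h(\Delta)=\#\{i:\lambda_j<\lambda_i\le\lambda_j+\Delta\}.$$
Then $\#\{i:\lambda_i>t-\Delta\}\le j-1-h(\Delta)$. By Lemma S3.1,
$$\operatorname{tr}f_{t,\hat\sigma}(\Sigma)\le j-\tfrac12-\big(\tfrac14+h(\Delta)+\tfrac M2\big).$$
Using (S4), (S13) and Chebyshev's inequality, the probability of a wrong answer is at most
$$\frac CR+\frac{Cc_0^2\,e^{-d^2/8}}{(1+h(\Delta))^2},\qquad\text{where }d=\min_i|\lambda_i-t|/\hat\sigma.\tag{S11}$$
We bound the second term in two cases.

- Suppose that no eigenvalue lies in $(t-\Delta,t+\Delta)$. Then $\Theta(t,\hat\sigma)\le2\Theta(t,\Delta)\le4c_1<c_0/3$. So (S10) gives $d\ge\Delta/\hat\sigma\ge R^{1/4}$, and the second term is at most $C/R$.
- Otherwise, some eigenvalue lies in $(\lambda_j+\Delta,\lambda_j+11\Delta)$, and so $h(16\Delta)>h(\Delta)$. For each integer $h\ge0$, at most four dyadic values of $\Delta$ satisfy $h(\Delta)=h<h(16\Delta)$. The second terms of all such queries therefore sum to at most $Cc_0^2\sum_{h\ge0}(1+h)^{-2}$.

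Queries with $\lambda_j\ge t+2\Delta$ are handled in the same way. For these we take $h(\Delta)=\#\{i:\lambda_j-\Delta\le\lambda_i<\lambda_j\}$, note that $\#\{i:\lambda_i\ge t+\Delta\}\ge j+h(\Delta)$, and use the left inequality in (S12). In total, the probability that some active query is answered wrongly is at most $C/C_0+Cc_0^2\le0.01$.

*Step 3: the output.* Assume that $\mathcal E$ holds and that no active query is answered wrongly. The intervals are nested in $[0,L]$ and $x\in8\Delta\mathbb Z$, so all query points lie in $2\Delta\mathbb Z\cap[6\Delta,L]$. We claim that in every round, the current interval contains $\lambda_j$ and both query points satisfy $\Theta(t,\Delta)\le c_*$.

In the first round this holds because $\lambda_j\le L$ and $\Theta(t,L/16)\le256\varepsilon\|\Sigma\|_F^2/L^2\le c_*$.

Suppose that the claim holds in a round where neither query abstains. Both queries are then active. In the three cases of the update rule, the answers imply respectively that $\lambda_j>x$, that $\lambda_j<x$, and that $|\lambda_j-x|<4\Delta$. So the next interval contains $\lambda_j$. Each new query point $t'$ is within $3\Delta$ of an old one, and so (S1) and (S10) give $\Theta(t',\Delta/2)\le128c_1\le c_*$. This proves the claim.

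In the last round, $|I|=16\Delta$ and some query $(t,\Delta)$ abstains. If $R<C_0\log^2(eL/t)$, then (b) holds. This is clear when $R\le1$, and otherwise it follows from $t\ge6\Delta\ge\sqrt\varepsilon L$ and $\lambda_j\le t+10\Delta\le3t$. In the remaining case, $(t,\Delta)\in\mathcal Q$ and $\widehat T(g_{t,\Delta})>c_1$, so that $\Theta(t,\Delta)\ge c_1/3$. By (S1), we obtain $\varepsilon\,\mathtt s_j(|I|)=\Theta(\lambda_j,16\Delta)\ge c$, which is (a). ∎

### S3.1 Lemma for the bisection

The next lemma shows that at the selected bandwidth, smoothing cannot push the count across a half-integer in the wrong direction.

**Lemma S3.1.** *Let $6\Delta\le t\le L$, $R\ge C_0\log^2(eL/t)$ and $\Delta R^{-1/4}/2\le\sigma\le\Delta$. Suppose that $\Theta(t,\Delta)\le2c_1$, and that either $\sigma\le\Delta R^{-1/4}$ or $\Theta(t,\sigma)\ge c_0/3$. Put $f=f_{t,\sigma}$ and*
$$M=\sum_{i:\,|\lambda_i-t|<\Delta}\min\{f(\lambda_i),1-f(\lambda_i)\}.$$
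*If $C_0\ge16$ and $c_1/c_0$ is sufficiently small, then*
$$\#\{i:\lambda_i\ge t+\Delta\}-\tfrac14+\tfrac M2\ \le\ \operatorname{tr}f(\Sigma)\ \le\ \#\{i:\lambda_i>t-\Delta\}+\tfrac14-\tfrac M2,\tag{S12}$$
$$\sqrt\varepsilon\sum_i\lambda_if'(\lambda_i)\le CR^{-1/2}(1+M).\tag{S13}$$

**Proof.** For $x\ge0$, write $u=|x-t|/\sigma$. We first record two pointwise bounds:
$$|f(x)-1\{x>t\}|+\frac{\sigma x}tf'(x)\le C\frac{x^2}{t^2}(1+u)e^{-u^2},\tag{S14}$$
$$\min\{f(x),1-f(x)\}\ge\frac{c\,e^{-u^2}}{1+u}\qquad\text{if }|x-t|<\Delta.\tag{S15}$$
In (S14), the derivative term is immediate from $\omega\asymp t\sigma$. For $x\le t$, we have $f(x)\le\omega^{-1}x(x\wedge\sigma)e^{-u^2}$ and $t(x\wedge\sigma)\le x\sigma(1+u)$. For $x>t$, we have $1-f(x)\le C\omega^{-1}x\sigma e^{-u^2}$. To obtain (S15), integrate $f'$ over an interval of length $\sigma/(1+u)$ on either side of $x$.

Put $\rho=\Delta/\sigma\in[1,2R^{1/4}]$, $\mu=\Delta^2/(\varepsilon t^2)$ and $u_i=|\lambda_i-t|/\sigma$. For $u_i\ge\rho$, we have $(1+u_i)e^{-u_i^2}\le C\rho^3e^{-\rho^2}/u_i^2$. Therefore
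$$W:=\sum_{i:\,|\lambda_i-t|\ge\Delta}\frac{\lambda_i^2}{t^2}(1+u_i)e^{-u_i^2}\le C\mu\rho e^{-\rho^2}\Theta(t,\Delta)\le Cc_1\mu\rho e^{-\rho^2}.$$

Suppose first that $\rho\ge R^{1/4}$. We have $\mu=R^2L^2/t^2$ and $e^{-\sqrt R/2}\le t^2/L^2$. Hence $W\le Cc_1R^{9/4}e^{-\sqrt R/2}\le Cc_1$.

Suppose instead that $\Theta(t,\sigma)\ge c_0/3$. The eigenvalues at distance at least $\Delta/2$ from $t$ contribute at most $5\Theta(t,\Delta)\le c_0/6$ to $\Theta(t,\sigma)$. Each remaining eigenvalue contributes at most $4\rho^2/\mu$, so there are at least $c_0\mu/(24\rho^2)$ of them. They satisfy $u_i\le\rho/2$, and (S15) gives $M\ge c\,c_0\mu\rho^{-3}e^{-\rho^2/4}$. Hence
$$W\le C(c_1/c_0)\rho^4e^{-3\rho^2/4}M\le C(c_1/c_0)M.$$

In both cases, $W\le C(c_1/c_0)(1+M)$. Meanwhile, (S14) shows that
$$\#\{i:\lambda_i\ge t+\Delta\}+M-CW\le\operatorname{tr}f(\Sigma)\le\#\{i:\lambda_i>t-\Delta\}-M+CW,$$
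and (S12) follows.

Finally, if $|\lambda_i-t|<\Delta$, then (S15) gives $\lambda_if'(\lambda_i)\le C(t/\sigma)\rho\min\{f(\lambda_i),1-f(\lambda_i)\}$. Using (S14) for the other eigenvalues,
$$\sqrt\varepsilon\sum_i\lambda_if'(\lambda_i)\le C\frac{\sqrt\varepsilon t}\sigma(\rho M+W)\le C\frac{\rho^2}R(1+M).$$
Since $\rho^2\le4\sqrt R$, this proves (S13). ∎

## S4. Proof of Theorem 1

Coverage is trivial if $\varepsilon>c_2$, and (3) excludes this case when its constant is large. So assume that $\varepsilon\le c_2$, where $c_2\le C_1^{-2}$ is small. We may also assume that $\Sigma\neq0$.

Consider a single group. We analyze it as if it contained infinitely many observations. This changes the output only if the seven Poisson sizes sum to more than $n'$, which has probability at most $2/n'\le0.01$.

*The scale estimates.* By Lemma S2.1 and (S2), with $X'$ an independent copy of $X$,
$$\mathbb E\big(\widehat T(x^2)-\|\Sigma\|_F^2\big)^2=\frac4m\mathbb E(X^\top\Sigma X)^2+\frac2{m^2}\mathbb E\langle X,X'\rangle^4\le(4\varepsilon+2\varepsilon^2)\|\Sigma\|_F^4.$$
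Thus $\|\Sigma\|_F\le L_0\le3\|\Sigma\|_F$ with probability at least 0.99, and in that case $L_0$ satisfies the hypotheses of Theorem 4.

Put $\bar L=\lambda_1+\sqrt\varepsilon\|\Sigma\|_F$. Suppose that the conclusion of Theorem 4 holds for the run with index 1 and input $L_s$. Then $L_{s+1}$ again satisfies the hypotheses. Also, since $\mathtt s_1(w)\le\|\Sigma\|_F^2/w^2$, the alternatives (a) and (b) give
$$L_{s+1}\le C\bar L+C\sqrt\varepsilon\log^2(e/\varepsilon)\,L_s.$$
Starting from $L_0\le3\bar L/\sqrt\varepsilon$, we obtain $L_1\le C\bar L\log^2(e/\varepsilon)$, and then $L_2\le C\bar L$.

The three runs use independent samples. So, with probability at least 0.9, the group returns an interval $I\subset[0,L_2]$ that contains $\lambda_j$ and satisfies (a) or (b) with $L=L_2\le C\bar L$.

*The length.* Suppose that (3) holds, and put $v=w/2$. Since $\mathtt s_j(v)\le4\mathtt s_j(w)$ and $\varepsilon\le CK\log(1/\alpha)/n$, we have
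$$\varepsilon\,\mathtt s_j(v)\le\eta\qquad\text{and}\qquad\sqrt\varepsilon\,\lambda_1\log^2(e\lambda_1/\lambda_j)\le\sqrt\eta\,v.$$
Here $\eta$ can be made as small as we wish by increasing the constant in (3).

If (a) holds, then $|I|\le v$, because $\mathtt s_j$ is decreasing.

Now suppose that (b) holds. The bound $\mathtt s_j(v)\ge\|\Sigma\|_F^2/(\lambda_1^2+v^2)$ gives $\sqrt\varepsilon\|\Sigma\|_F\le\sqrt\eta(\lambda_1+v)$, and so $L_2\le C\lambda_1+v/2$. If $L_2\le v$, then $|I|\le v$. Otherwise $L_2\le2C\lambda_1$, and (b) gives $|I|\le C\sqrt\eta\,v\le v$.

*The medians.* The groups are independent. By Hoeffding's inequality, more than half of them succeed with probability at least $1-e^{-0.32J}\ge1-\alpha$. On this event, the two medians lie on opposite sides of $\lambda_j$. Under (3), each median is also within $w/2$ of $\lambda_j$. ∎

## S5. Proof of Theorem 2

Write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. We use the standard facts that $H^2$ is convex, is subadditive over products, and is bounded by 2, by the Kullback–Leibler divergence and by the $\chi^2$ divergence. Also, the total variation distance is at most $H$.

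*Reduction.* Let $\Sigma_0$ be a covariance matrix. Suppose that there is a random covariance matrix $\Sigma_1$ with a deterministic spectrum, such that $|\lambda_j(\Sigma_1)-\lambda_j(\Sigma_0)|\ge w$ and
$$H^2\big(N(0,\Sigma_0)^{\otimes l},\,\mathbb E\,N(0,\Sigma_1)^{\otimes l}\big)\le\beta l\qquad\text{for all }l\ge0.\tag{S16}$$
Conditioning on the Bernoulli variables gives $H^2(P_{\Sigma_0}^{\otimes n},\mathbb EP_{\Sigma_1}^{\otimes n})\le3\beta n/K$. If this is at most $1/16$, the total variation distance is at most $1/4$. Under $P_{\Sigma_0}$, an honest interval then contains both $\lambda_j(\Sigma_0)$ and $\lambda_j(\Sigma_1)$ with probability at least $3/4-2\alpha$, which proves (4).

It remains to construct $\Sigma_1$. Let $S=\mathtt s_j(w)$, and let $s_i$ be the $i$th term in (1). By the Cauchy–Schwarz inequality, $s_i\le1+\lambda_j^2/w^2\le2\lambda_j^2/w^2$. Put $z=\lambda_j+w$, and note that
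$$\frac{\lambda_i^2}{(|\lambda_i-\lambda_j|+w)^2}\ge\frac{s_i}2.\tag{S17}$$

*Part (i).* Take $\Sigma_0=\Sigma$. We show that (S16) holds with $\beta=Cj^2/S$.

If $2\lambda_j^2/w^2\ge S/(4j)$, multiply the top $j$ eigenvalues by $1+w/\lambda_j$. The Kullback–Leibler divergence per observation is at most $jw^2/(4\lambda_j^2)\le2j^2/S$.

Otherwise, every $s_i$ is less than $S/(4j)$, and so $\sum_{i\ge j}s_i\ge3S/4$. By adding indices one at a time, we can form $j$ disjoint subsets of $\{j,\dots,p\}$, each with total weight in $[S/(2j),3S/(4j)]$. Apply Lemma S5.1(a) independently on each subset, omitting zero eigenvalues. By (S17), each subset has $Q\ge S/(4j)$. The resulting matrix has at least $j$ eigenvalues equal to $z$, and subadditivity over the subsets gives $\beta=Cj^2/S$.

*Part (ii).* Take $\Sigma_0=\Sigma'$, defined as follows.

If $\sum_{i\ge j}s_i\ge S/2$, let $\Sigma'$ be obtained by adding $2w$ to $\lambda_i$ for all $i<j$. Apply Lemma S5.1(a) to the nonzero eigenvalues with $i\ge j$. This moves the $j$th eigenvalue from $\lambda_j$ to $z$.

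Otherwise $\sum_{i\le j}s_i\ge S/2$, and we let $\Sigma'$ be obtained by adding $2w$ to $\lambda_i$ for all $i\le j$. Apply Lemma S5.1(b) to these $j$ eigenvalues. This moves the $j$th eigenvalue from $\lambda_j+2w$ to $z$, and we have $(\lambda_1+2w)/z\le2\lambda_1/\lambda_j$.

In both cases (S17) gives $Q\ge S/4$, so (S16) holds with $\beta=C\lambda_1/(\lambda_jS)$. Passing from $\Sigma$ to $\Sigma'$ multiplies each eigenvalue by a factor in $[1,3]$, and increases its distance from the $j$th eigenvalue by an amount in $[0,2w]$. Hence $\mathtt s_j(w)$ changes by a factor of at most 9. ∎

### S5.1 Lemma for the lower bound

**Lemma S5.1.** *Let $D=\operatorname{diag}(d_i)$ be positive definite, let $z>0$, and put $Q=\sum_id_i^2/(z-d_i)^2$. In each case below, there is a random covariance matrix $D'$ with a deterministic spectrum such that $\delta_l=H^2(N(0,D)^{\otimes l},\mathbb E\,N(0,D')^{\otimes l})$ satisfies the stated bound for all $l$.*

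*(a) If $z>\max_id_i$, then $\lambda_{\max}(D')=z$ and $\delta_l\le Cl/Q$.*

*(b) If $z<\min_id_i$, then $\lambda_{\min}(D')=z$ and $\delta_l\le C(\max_id_i/z)\,l/Q$.*

**Proof.** Let $y$ have entries $\pm\sqrt{d_i/(Q|z-d_i|)}$ with independent uniform signs. Put $D'=D^{1/2}(I\pm yy^\top)D^{1/2}$, with the plus sign in (a) and the minus sign in (b). Changing the signs of the entries of $y$ conjugates $D'$ by a diagonal orthogonal matrix, so the spectrum is deterministic.

Since $\sum_id_iy_i^2/|z-d_i|=1$, the number $z$ is an eigenvalue of $D'$. By interlacing, it is the extreme one. Also, $\sum_iy_i^4=1/Q$. So, for an independent copy $y'$ of $y$,
$$\mathbb E\,e^{s\langle y,y'\rangle}\le e^{s^2/(2Q)}\qquad\text{for all }s\in\mathbb R.\tag{S18}$$

*Part (a).* We may assume that $l/Q\le1/4$. After whitening by $D^{-1/2}$, the data matrix under the alternative is a standard Gaussian matrix plus $\xi y^\top$, where $\xi\sim N(0,I_l)$. Let $\mathcal A=\{\|\xi\|^2\le Q/2\}$, so that $\mathbb P(\mathcal A^c)\le2l/Q$.

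Let $\chi^2$ be the divergence between the alternative conditioned on $\mathcal A$ and the null. With primes denoting independent copies, (S18) and a Gaussian integral give
$$1+\chi^2=\mathbb E\big[e^{\langle\xi,\xi'\rangle\langle y,y'\rangle}\,\big|\,\mathcal A,\mathcal A'\big]\le\frac{\mathbb E\big[1_{\mathcal A'}(1-\|\xi'\|^2/Q)^{-1/2}\big]}{\mathbb P(\mathcal A)^2}\le\frac{1+l/Q}{(1-2l/Q)^2}.$$
By convexity, $\delta_l\le\chi^2+2\mathbb P(\mathcal A^c)\le Cl/Q$.

*Part (b).* Put $b=\max_id_i/z$, and assume without loss of generality that $bl/Q\le1/2$. We have
$$\|y\|^2=\frac1Q\sum_i\frac{d_i^2}{(d_i-z)^2}\Big(1-\frac z{d_i}\Big)\le1-\frac1b.$$
Hence $1-\langle y,y'\rangle^2\ge1/b$. The $\chi^2$ divergence of the mixture from the null satisfies
$$1+\chi^2=\mathbb E\big(1-\langle y,y'\rangle^2\big)^{-l/2}\le\mathbb E\,e^{bl\langle y,y'\rangle^2/2}\le(1-bl/Q)^{-1/2}\le1+bl/Q.$$
The second inequality follows by taking $s\sim N(0,bl)$ in (S18). ∎

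## S6. Proof of the technical lemma

**Lemma S6.1.** *Let $q\ge1$, and define the norm $\mathsf N(B)=\|B\|_F+\sqrt q\,\|B\|_{\rm op}$. For any integer $0\le k\le q$ and any deterministic complex matrices $B_0,\dots,B_k$ of compatible sizes,*
$$\big\|\mathsf N(B_0GB_1G\cdots GB_k)\big\|_{q/k}\le(C\sqrt K)^k\prod_{i=0}^k\mathsf N(B_i),$$
*with the convention $q/0=\infty$.*

**Proof.** By rescaling $G$, we may assume that (S3) holds with $K=1$.

*Step 1: one factor.* We show that for deterministic $U$ and $V$,
$$\|\mathsf N(UGV)\|_q\le C\,\mathsf N(U)\mathsf N(V).\tag{S19}$$

Applying (S3) entrywise gives $\mathbb E\|UGV\|_F\le\|U\|_F\|V\|_F$. By (S3) and the singular value decomposition, $\|\operatorname{tr}(BG)\|_2$ is at most the nuclear norm of $B$. So the weak standard deviation of $UGV$ in Frobenius norm is at most $\|U\|_F\|V\|_{\rm op}$. Lemma S7.1 then gives
$$\big\|\,\|UGV\|_F\big\|_q\le\|U\|_F\|V\|_F+C\sqrt q\,\|U\|_F\|V\|_{\rm op}.$$

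For the operator norm, we follow the proof of Chevet's inequality. We have $\|UGV\|_{\rm op}=\sup\operatorname{Re}(u^\top Gv)$, where $u$ and $v$ range over the images of the complex unit balls under $U^\top$ and $V$. By (S3),
$$\mathbb E|u^\top Gv-u'^\top Gv'|^2\le2\|V\|_{\rm op}^2\|u-u'\|^2+2\|U\|_{\rm op}^2\|v-v'\|^2.$$
Let $\xi$ and $\xi'$ be independent standard complex Gaussian vectors. Lemma S7.2, with the comparison process $\sqrt2\operatorname{Re}(\|V\|_{\rm op}\,\xi^\top u+\|U\|_{\rm op}\,\xi'^\top v)$, yields
$$\mathbb E\|UGV\|_{\rm op}\le\sqrt2\,\big(\|U\|_F\|V\|_{\rm op}+\|U\|_{\rm op}\|V\|_F\big).$$
The weak standard deviation in operator norm is at most $\|U\|_{\rm op}\|V\|_{\rm op}$. A second application of Lemma S7.1 completes the proof of (S19).

*Step 2: induction.* Let $b_k$ be the best constant in the inequality for $k$ factors of $G$, so that $b_0=1$. Let $k\ge1$, and put $\Phi(G)=B_0G\cdots GB_k$.

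Since $\Phi(e^{\mathrm i\theta}G)=e^{\mathrm ik\theta}\Phi(G)$, we have $\mathbb E\Phi(G)=0$. This is where it matters that the Gaussian variables are complex. The derivative of $\Phi$ in the direction of an independent copy $G'$ is $\sum_{l=1}^kU_lG'V_l$, where
$$U_l=B_0G\cdots GB_{l-1}\qquad\text{and}\qquad V_l=B_lG\cdots GB_k$$
contain $l-1$ and $k-l$ factors of $G$.

We now apply Lemma S7.3, then (S19) conditionally on $G$, and then Hölder's inequality:
$$\|\mathsf N(\Phi(G))\|_{q/k}\le\frac\pi2\sum_{l=1}^k\|\mathsf N(U_lG'V_l)\|_{q/k}\le C\sum_{l=1}^k\|\mathsf N(U_l)\|_{q/(l-1)}\,\|\mathsf N(V_l)\|_{q/(k-l)}.$$
Thus $b_k\le C\sum_{l=1}^kb_{l-1}b_{k-l}$. This is the recursion for the Catalan numbers, and so $b_k\le(4C)^k$. ∎

## S7. Background results

**Lemma S7.1** (Gaussian concentration; Ledoux, 2001, Theorem 7.1). *Let $Y$ be a centered Gaussian vector in a finite-dimensional real normed space. Let $s$ be its weak standard deviation, that is, the supremum of $\|\varphi(Y)\|_2$ over linear functionals $\varphi$ of norm one. Then $\mathbb P(\|Y\|\ge\mathbb E\|Y\|+x)\le e^{-x^2/(2s^2)}$ for all $x>0$. In particular, $\big\|\,\|Y\|\,\big\|_q\le\mathbb E\|Y\|+C\sqrt q\,s$ for all $q\ge1$.*

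**Lemma S7.2** (Sudakov–Fernique inequality; Vershynin, 2018, Theorem 7.2.11). *If two centered Gaussian processes satisfy $\mathbb E(Y_s-Y_t)^2\le\mathbb E(Y_s'-Y_t')^2$ for all $s$ and $t$, then $\mathbb E\sup_tY_t\le\mathbb E\sup_tY_t'$.*

**Lemma S7.3** (Maurey–Pisier inequality; Pisier, 1986, Theorem 2.2). *Let $Y$ and $Y'$ be i.i.d. centered Gaussian vectors, and let $\Phi$ be a polynomial map into a finite-dimensional space with norm $\mathsf N$. Then for all $r\ge1$,*
$$\big\|\mathsf N\big(\Phi(Y)-\mathbb E\Phi(Y)\big)\big\|_r\le\frac\pi2\,\big\|\mathsf N\big(D\Phi(Y)[Y']\big)\big\|_r.$$
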